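\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ord}{\mathfrak{S}}
\newcommand{\lca}{\mathsf{lca}}
\newcommand{\PQ}{\textsf{PQ}}
\newcommand{\Pn}{\textsf{P}}
\newcommand{\Qn}{\textsf{Q}}

\title{\textbf{Proper chordal graphs: canonical forms\\ in linear time and in logarithmic space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is proper chordal if its vertices can be arranged in a rooted tree, called an indifference tree-layout, in which every maximal clique is a vertical path. Paul and Protopapas introduced this class, represented the indifference tree-layouts that have a prescribed root, and derived polynomial time algorithms for recognition and isomorphism.

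We give a canonical representation of all the indifference tree-layouts of a connected graph, with no root prescribed. This representation and the set of all possible roots are computed in linear time. We then show that proper chordal graphs can be canonically labelled in linear time and, by a second algorithm, in logarithmic space. Their recognition and isomorphism problems are $\mathsf{L}$-complete, and their automorphism groups are exactly those of trees. The results on labelling, complexity and automorphisms also hold for rooted directed path graphs.
\end{abstract}

\section{Introduction}

\paragraph{Context.}
A \emph{tree-layout} of a graph $G=(V,E)$ is a rooted tree on $V$ in which the ends of every edge of $G$ are comparable for the ancestor relation $\prec$. It is an \emph{indifference tree-layout} if $x\prec y\prec z$ and $xz\in E$ imply $xy,yz\in E$. Paul and Protopapas~\cite{PP} call a graph \emph{proper chordal} if it has such a tree-layout. The class contains the trees and the proper interval graphs, is contained in the strongly chordal graphs, and is incomparable with the interval graphs.

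The main results of~\cite{PP} are its Theorems 7--9. The indifference tree-layouts with a given root are encoded by a canonical structure, called an \textsf{FPQ}-hierarchy, and both recognition and isomorphism are solvable in polynomial time. The two algorithms try every vertex as the root. That paper asks whether recognition is possible in linear time, and singles out the question of which vertices can be roots.

Interval graphs show what one can hope for. They can be recognized and tested for isomorphism in linear time~\cite{BL,LB}. K\"obler, Kuhnert, Laubner and Verbitsky~\cite{KKLV} canonize them in logarithmic space.

\paragraph{From graphs to hypergraphs.}
The indifference tree-layouts of $G$ are the rooted trees on $V$ in which all maximal cliques are vertical paths~\cite[Theorem 6]{PP}. One may ask for such a tree for any hypergraph. Exchanging the roles of vertices and maximal cliques then gives the \emph{rooted directed path graphs}, that is, the intersection graphs of vertical paths in a rooted tree~\cite{Gavril}. Babel, Ponomarenko and Tinhofer~\cite{BPT} proved that isomorphism is polynomial for these graphs, and that it becomes \textsf{GI}-complete for directed paths in an arbitrarily oriented tree.

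The problem of finding \emph{one} tree for a hypergraph has been studied under other names. A technical report of Dietz, Furst and Hopcroft~\cite{DFH} gives a linear time algorithm, and Swaminathan and Wagner~\cite{SW} give an almost linear one. So linear time recognition of proper chordal graphs already follows by combining~\cite{DFH} with the characterization above. Our concern is with the set of all trees, with isomorphism, and with space. We do not use~\cite{DFH,SW}.

\paragraph{Our contributions.}
We first remove the prescribed root from the representation theorem of~\cite{PP}. A single canonical structure of linear size describes all the indifference tree-layouts of a connected graph (Theorem~\ref{th_rep}). It yields a characterization of the possible roots, and all of them are found in linear time (Theorem~\ref{th_rec}).

We then associate with every proper chordal graph, and with every rooted directed path graph, a labelled rooted tree on $O(n)$ nodes that has exactly the same isomorphisms as the graph (Theorem~\ref{th_tree}). This gives canonical labellings in linear time (Theorem~\ref{th_iso}) and in logarithmic space (Theorem~\ref{th_log}). It also determines the automorphism groups in both classes (Corollary~\ref{cor_aut}). Table~\ref{tab} compares these bounds with the earlier ones known to us. All our algorithms are deterministic.

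\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Problem} & \textbf{Earlier} & \textbf{Here}\\
\hline
Isomorphism, proper chordal & polynomial~\cite{PP} & $O(n+m)$; $\mathsf L$-complete\\
Isomorphism, rooted directed path & polynomial~\cite{BPT} & $O(n+m)$; $\mathsf L$-complete\\
All roots, proper chordal & polynomial~\cite{PP} & $O(n+m)$\\
Recognition, both classes & $O(n+m)$ via~\cite{DFH} & $O(n+m)$; $\mathsf L$-complete\\
\hline
\end{tabular}
\caption{Bounds for graphs with $n$ vertices and $m$ edges.\label{tab}}
\end{table}

Several ideas are borrowed. The two passes over a join tree in Section~\ref{sec_rep} are the semijoin method for acyclic databases~\cite{BG,Yan}. Synchronizing the \Qn-nodes of several \PQ-trees is central to the work of Bl\"asius and Rutter~\cite{BR}. Section~\ref{sec_tree} takes the graphic matroid viewpoint of~\cite{SW}, and Rao and Sarma~\cite{RS} used triconnected components to compare graphic matroids. That problem is \textsf{GI}-hard in general. What makes our case easy is that each $3$-connected component inherits a depth-first search tree that either has a unique root or is a path.

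\section{Preliminaries}

\subsection{Notations and definitions}

\paragraph{Orders and trees.}
All orders are linear. An \emph{interval} of an order is a set of consecutive elements, possibly empty, and a \emph{prefix} is an initial interval. A path of a rooted tree is \emph{vertical} if one of its ends, its \emph{top}, is an ancestor of all its other nodes. The other end is its \emph{bottom}.

\paragraph{Hypergraphs.}
A hypergraph $H=(V,\E)$ consists of a finite set $V$ and a family $\E$ of non-empty subsets that cover $V$. Repeated hyperedges are allowed and are distinct objects. We set $\|H\|=\sum_{K\in\E}|K|$. Connectivity refers to the incidence graph. An \emph{isomorphism} from $H$ to $H'$ is a bijection $V\sqcup\E\to V'\sqcup\E'$ that maps $V$ onto $V'$ and preserves incidence and non-incidence.

\begin{definition}
A \emph{layout} of $H=(V,\E)$ is a rooted tree on $V$ in which every hyperedge is the node set of a vertical path. A \emph{root of $H$} is a vertex that is the root of some layout.
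\end{definition}

In a layout, each connected component of $H$ induces a subtree, which is a layout of that component. Conversely, layouts of the components can be combined by hanging all of them below any chosen one. Hence $H$ has a layout if and only if all its components do, and its roots are then those of its components.

\subsection{Cliques and join trees}

For a graph $G$, let $\K(G)$ be the hypergraph of its maximal cliques. The dual hypergraph $\K^*(G)$ has the maximal cliques as vertices and, for each vertex $v$ of $G$, a hyperedge formed by the maximal cliques containing $v$. The isomorphisms from $G$ to $G'$ correspond bijectively to those from $\K(G)$ to $\K(G')$, and also to those from $\K^*(G)$ to $\K^*(G')$.

\begin{lemma}[\cite{PP,Gavril}]\label{lem_classes}
The indifference tree-layouts of $G$ are the layouts of $\K(G)$. The graph $G$ is a rooted directed path graph if and only if $\K^*(G)$ has a layout.
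\end{lemma}

Both classes consist of chordal graphs. In time $O(n+m)$ one can test whether $G$ is chordal and, if so, list its maximal cliques, whose total size is at most $n+m$ (see~\cite{TY}).

A \emph{join tree} of $H$ is a tree on $\E$ in which the hyperedges containing any given vertex induce a subtree. In time $O(\|H\|)$ one can find a join tree or decide that there is none~\cite{TY}. If $H$ is connected, then adjacent nodes of a join tree intersect.

\begin{lemma}\label{lem_join}
A hypergraph that has a layout has a join tree.
\end{lemma}
\begin{proof}
Insert the hyperedges by non-decreasing depth of their tops. If a new hyperedge $K$ meets no earlier one, attach it anywhere. Otherwise let $v$ be the lowest vertex of $K$ that lies in an earlier hyperedge $L$. The top of $L$ is no deeper than that of $K$, so $L$ contains all the vertices of $K$ above $v$. Attaching $K$ to $L$ therefore preserves the join tree property.
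\end{proof}

\section{\PQ-trees}

A \emph{\PQ-tree} $P$ on a set $X$ is an ordered rooted tree with leaf set $X$. Each internal node is a \Pn-node with at least three children or a \Qn-node with at least two. If $|X|=1$, then $P$ is a single leaf. We identify a node with the set of leaves below it.

A \emph{state} of a \Pn-node is any order of its children. A \Qn-node has two states: the given order of its children and its reverse. Choosing a state at every internal node determines an order of $X$, and distinct choices give distinct orders. Let $\Ord(P)$ be the set of these orders. A \emph{factor} of $P$ is a non-empty set that is an interval of all of them. We use three standard facts.

\begin{itemize}
\item[(P1)] The factors are the nodes and the unions of consecutive children of a \Qn-node. The set $\Ord(P)$ determines $P$ up to changes of states~\cite{BL,LB}.
\item[(P2)] The orders of $X$ in which given subsets are intervals form a set $\Ord(P)$, unless there are none. This is decided, and $P$ is computed, in time linear in $|X|$ plus the total size of the subsets~\cite{BL}.
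\item[(P3)] For \PQ-trees $P,P'$ on $X$, in time $O(|X|)$ one can compute a \PQ-tree for $\Ord(P)\cap\Ord(P')$ or find that this set is empty~\cite{Booth}; see also~\cite{BR}.
\end{itemize}

\begin{observation}\label{obs_Q}
If $A$ and $B$ are disjoint factors and $A\cup B$ is a factor, then $q=\lca(A\cup B)$ is a \Qn-node, and both $A$ and $B$ are unions of children of $q$.
\end{observation}
\begin{proof}
The set $A\cup B$ is a union of at least two children of $q$. If a child met both $A$ and $B$, then one of these two factors would also meet another child, contrary to (P1). If $q$ were a \Pn-node, then $A$ or $B$ would consist of at least two of its children but not all of them, again contrary to (P1).
\end{proof}

For a factor $S$, let $P|S$ be the tree formed by the paths from $\lca(S)$ to the leaves in $S$. It represents the restrictions to $S$ of the orders in $\Ord(P)$. Its internal nodes are the nodes $\lca(u,v)$ for distinct $u,v\in S$. Only its root can lose children, and only if it is a \Qn-node. So the states of a node in $P|S$ can be identified with its states in $P$.

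We store \PQ-trees with parent pointers, numbers of children and doubly linked lists of children. The point of the next lemma is that its cost does not depend on $|X|$.

\begin{lemma}\label{lem_update}
Let $S$ be a factor of $P$. Then $P|S$ can be computed in time $O(|S|)$. Given a \PQ-tree $P'$ on $S$, in time $O(|S|)$ one can turn $P$ into a tree for $\{\sigma\in\Ord(P):\sigma|_S\in\Ord(P')\}$, or find that this set is empty.
\end{lemma}
\begin{proof}
Mark the leaves in $S$ and, using counters, mark a node as soon as all its children are marked. This touches $O(|S|)$ nodes. By (P1), there is either a single maximal marked node, or the maximal marked nodes are consecutive children $c_1,\dots,c_k$ of a \Qn-node $q$, with $k\ge2$. This gives $P|S$.

Compute by (P3) a tree $R$ for $\Ord(P|S)\cap\Ord(P')$, and stop if there is none. In the first case, replace the marked subtree by $R$. In the second case, $c_1$ and $S\setminus c_1$ are factors of $R$. By Observation~\ref{obs_Q}, the root of $R$ is a \Qn-node whose state decides whether $c_1$ comes first or last. Give it the state in which $c_1$ comes first, and substitute its list of children for $c_1,\dots,c_k$ in the list of $q$. For each state of $q$, the orders now available on $S$ are exactly those that were available before and belong to $\Ord(P')$. Only $O(|S|)$ pointers change.
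\end{proof}

\section{Compact representation of all layouts}\label{sec_rep}

In this section $H$ is connected and has a join tree $J$. For each vertex $x$ we add a new hyperedge $\{x\}$, and attach it in $J$ as a leaf to a hyperedge containing $x$. This does not change the layouts, and it at most doubles $\|H\|$.

Each edge $KL$ of $J$ gives two \emph{arcs}, $(K,L)$ and $(L,K)$. The arc $(K,L)$ \emph{points to} every node of $J$ on the side of $L$. It points to a vertex $x$ if it points to the node $\{x\}$. Rooting $J$ and charging each edge to its lower end gives
\begin{equation}\label{eq_size}
\sum_{KL\in E(J)}|K\cap L|\le\|H\|.
\end{equation}
All these intersections are listed in linear time by marking each hyperedge in turn and scanning its children.

\subsection{Coherent families}

We separate the conditions that do not depend on the root from those that do.

\begin{definition}
A family $\sigma=(\sigma_K)_{K\in\E}$, where $\sigma_K$ is an order of $K$, is \emph{coherent} if for all $K,L\in\E$ the set $K\cap L$ is an interval of both $\sigma_K$ and $\sigma_L$, and these orders agree on it.
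\end{definition}

It suffices to check this on the edges of $J$. Indeed, let $L'$ be the neighbour of $L$ on the path to $K$, so that $K\cap L=(K\cap L')\cap(L'\cap L)$. By induction on the length of the path, this is an intersection of two intervals of $\sigma_{L'}$. It is thus a subinterval of each of them, and so an interval, in the same order, of $\sigma_K$ and of $\sigma_L$.

\begin{lemma}\label{lem_glue}
Reading each hyperedge from top to bottom is a bijection from the layouts rooted at $x$ to the coherent families such that $K\cap L$ is a prefix of $\sigma_K$ for every arc $(K,L)$ pointing to $x$.
\end{lemma}
\begin{proof}
Let $T$ be a layout rooted at $x$. Two vertical paths that meet do so in a vertical path, so the family of $T$ is coherent. Let $(K,L)$ point to $x$, and let $W$ be the union of the hyperedges on the side of $L$. Adjacent nodes of $J$ intersect, so $W$ induces a subtree of $T$. This subtree contains $x$, and hence is closed under taking ancestors. Therefore $K\cap L=K\cap W$ is a prefix of $\sigma_K$.

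Conversely, take a family as in the statement. Root $J$ at $\{x\}$, start from the one-node tree $x$, and process the other hyperedges from the top of $J$ down. When $K$ is reached from its parent $L$, the vertices of $K$ already placed are those of $S=K\cap L$. As $S$ is an interval of $\sigma_L$, they form a vertical path, whose order is that of the prefix $S$ of $\sigma_K$. Hang $K\setminus S$, in the order $\sigma_K$, as a path below the last vertex of $S$. This makes $K$ a vertical path with order $\sigma_K$, and it is the only way to do so.
\end{proof}

\begin{lemma}\label{lem_reduce}
In time $O(\|H\|)$ one can find that $H$ has no coherent family, or compute for every $K\in\E$ a \PQ-tree $P_K$ representing the orders of $K$ that occur in coherent families. For each edge $KL$ of $J$, the trees $P_K|(K\cap L)$ and $P_L|(K\cap L)$ represent the same orders.
\end{lemma}
\begin{proof}
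By (P2), start with the tree $P_K$ of the orders of $K$ in which $K\cap L$ is an interval for every neighbour $L$ of $K$. To \emph{update $K$ from $L$} is to apply Lemma~\ref{lem_update} to $P_K$ and $P_L|(K\cap L)$. Root $J$ anywhere. From the bottom up, update each node from its children. Then, from the top down, update each node from its parent. By~\eqref{eq_size} this takes linear time. No order occurring in a coherent family is ever discarded, so we may reject if a set of orders becomes empty.

Let $L$ be the parent of $K$ and let $S=K\cap L$. After the first pass, $\Ord(P_L|S)\subseteq\Ord(P_K|S)$. This inclusion survives the update of $L$ in the second pass. The update of $K$ turns it into an equality, and neither tree changes afterwards. By these equalities, any order in any $\Ord(P_K)$ extends to a coherent family, one edge of $J$ at a time.
\end{proof}

\subsection{A canonical linked forest}

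Suppose that a coherent family exists. For an edge $KL$ of $J$ with $S=K\cap L$, the trees $P_K|S$ and $P_L|S$ coincide up to states, by (P1). We \emph{link} their corresponding internal nodes \emph{across $KL$}, and we identify the corresponding states of linked nodes. A \emph{class} is a connected component of the graph of links on the internal nodes of all the trees $P_K$. It is a \Pn-class or a \Qn-class, according to the type of its members.

A node has at most one link across each edge of $J$. So a walk along links that never backtracks projects to a path of $J$. It follows that each class $c$ is a tree, and that it projects isomorphically onto a subtree $J_c$ of $J$. In particular the identifications of states are consistent, and we may speak of the \emph{states of $c$}. The \emph{linked forest} of $H$ consists of the trees $P_K$, the classes and these identifications.

Let $a=(K,L)$ be an arc and let $S=K\cap L$. We say that $a$ \emph{constrains} the nodes of $P_K$ that strictly contain $S$. At such a node, $a$ \emph{allows} the states in which the children meeting $S$ come first. At any other node it allows every state. Thus $S$ is a prefix of an order in $\Ord(P_K)$ if and only if $a$ allows all the states of that order. Let $\Sigma_x(c)$ be the set of states of the class $c$ that are allowed, at every member of $c$, by all arcs pointing to $x$.

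\begin{theorem}\label{th_rep}
Let $H$ be a connected hypergraph with a join tree and a coherent family, for instance $\K(G)$ for a connected proper chordal graph $G$. Up to changes of states, the linked forest depends only on $H$. It has size $O(\|H\|)$ and can be computed in time $O(\|H\|)$. For every vertex $x$, the layouts of $H$ rooted at $x$ are in bijection with
\[
\prod_{c}\Sigma_x(c),
\]
where $c$ ranges over the classes.
\end{theorem}
\begin{proof}
Coherence does not refer to $J$, so neither do the trees $P_K$. Two linked nodes are the least common ancestors of the same pair of vertices. Conversely, two distinct vertices $u,v\in K\cap L$ lie in every hyperedge on the path of $J$ from $K$ to $L$, so the nodes $\lca(u,v)$ of $P_K$ and $P_L$ are in one class. This describes the classes without $J$. For two such \Qn-nodes, corresponding states are those that order $u$ and $v$ alike. Two such \Pn-nodes have the same children as sets. So the identifications do not depend on $J$ either.

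The links across $KL$ are found in time $O(|K\cap L|)$ by matching the two restricted trees from the leaves up. The bounds follow from~\eqref{eq_size} and Lemma~\ref{lem_reduce}.

Orders in $\Ord(P_K)$ and $\Ord(P_L)$ agree on $K\cap L$ if and only if any two nodes linked across $KL$ have the same state. So the coherent families correspond to the independent choices of one state for each class. By Lemma~\ref{lem_glue}, the layouts rooted at $x$ correspond to the choices in which each class $c$ has a state in $\Sigma_x(c)$.
\end{proof}

\subsection{The possible roots}

Let $q$ be a \Qn-node of $P_K$, in the class $c$. Let $\Lambda(q)$ be the set of states of $c$ allowed by all the arcs of $J_c$ that point to $K$. We call an arc $a=(K,L)$ \emph{blocked} if there is a \Qn-node $q$ of $P_K$, not linked across $KL$, such that $a$ allows no state in $\Lambda(q)$. Neither notion involves the choice of a root.

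\begin{lemma}\label{lem_roots}
A vertex $x$ is a root of $H$ if and only if no blocked arc points to $x$.
\end{lemma}
\begin{proof}
Let $c$ be a class. The tree $P_{\{x\}}$ has no internal node, so $\{x\}$ is not in $J_c$. Let $K$ be the node of $J_c$ closest to $\{x\}$, let $a=(K,L)$ be the arc from $K$ pointing to $x$, and let $q$ be the member of $c$ in $P_K$. The arcs that start in $J_c$ and point to $x$ are $a$ and the arcs of $J_c$ pointing to $K$.

A \Pn-node linked across an edge is contained in the intersection of the ends of that edge. So the arcs of $J_c$ do not constrain a \Pn-class $c$, and $a$ at most prescribes the first child of $q$. Hence $\Sigma_x(c)\neq\emptyset$ for every \Pn-class.

For a \Qn-class, $\Sigma_x(c)$ is the set of states in $\Lambda(q)$ allowed by $a$. Moreover $q$ is not linked across $KL$. Conversely, if an arc $(K,L)$ points to $x$ and a \Qn-node of $P_K$ is not linked across $KL$, then $K$ is the node closest to $\{x\}$ in the subtree of its class. So some $\Sigma_x(c)$ is empty exactly when a blocked arc points to $x$, and Theorem~\ref{th_rep} applies.
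\end{proof}

\section{A canonical tree}\label{sec_tree}

We now encode a hypergraph that has a layout by a labelled rooted tree. Singletons are not added in this section. We assume first that $H=(V,\E)$ is connected.

\subsection{The graph of a layout}

Let $T$ be a layout of $H$, and let $\Theta$ be obtained by adding a new root $\infty$ above the root of $T$. We define a multigraph $\Gamma$ on the nodes of $\Theta$, which we call \emph{points}. Its edge set is $V\sqcup\E$. A vertex $v$ is the \emph{solid} edge from the point $v$ to its parent. A hyperedge $K$ is a \emph{dashed} edge from the bottom of $K$ to the parent of the top of $K$.

The solid edges form the spanning tree $\Theta$. This tree is \emph{normal}, meaning that the ends of every edge of $\Gamma$ are comparable in it. The fundamental cycle of a dashed edge $K$ consists of $K$ and the solid edges $v\in K$. Hence the cycle matroid $M(H)$ of $\Gamma$ is the binary matroid of the matrix $[I\mid A]$, where $A$ is the incidence matrix of $H$. It does not depend on $T$. Since the fundamental cycles give back $H$, we obtain the following.

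\begin{observation}\label{obs_matroid}
The isomorphisms from $H$ to $H'$ are the isomorphisms from $M(H)$ to $M(H')$ that map $V$ onto $V'$.
\end{observation}

The graph $\Gamma$ has no loop. As $H$ is connected, all its edges lie in one block. We use its \emph{Tutte decomposition}~\cite{Tutte}. This is a tree $D$ whose nodes $t$ carry graphs $\Gamma_t$, the \emph{parts}, on subsets of the points. A part is a cycle, a \emph{bond} (a set of parallel edges), or \emph{rigid} (simple and $3$-connected), and it has at least three edges. No two cycles and no two bonds are adjacent in $D$. Each edge of $\Gamma$ is a \emph{real} edge of exactly one part. The other edges of the parts are \emph{virtual}. They come in pairs, one pair for each edge of $D$, and $\Gamma$ is recovered by gluing the parts along the pairs and deleting the virtual edges. If $\Gamma$ has only two edges, we treat it as a single part, a cycle. We use the following facts.

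\begin{itemize}
\item[(D1)] The decomposition has linear size and can be computed in linear time~\cite{HT,GM}.
\item[(D2)] A bijection between the edges of two such graphs is an isomorphism of their cycle matroids if and only if it extends to the virtual edges so as to preserve the pairs and map each part onto a part by an isomorphism of cycle matroids (\cite{CE}; see~\cite[Section 8.3]{Oxley}).
\item[(D3)] Every isomorphism between the cycle matroids of two simple $3$-connected graphs is induced by a graph isomorphism~\cite{Whitney}.
\end{itemize}

A virtual edge $e=ab$ of $\Gamma_t$ stands for the subgraph $\Gamma^e$ formed by the real edges that lie beyond $e$ in $D$. This subgraph is connected and meets the rest of $\Gamma$ exactly in $a$ and $b$. So its solid edges form either a spanning tree of $\Gamma^e$, or a spanning forest with two components, one containing $a$ and the other $b$. We call $e$ \emph{solid} in the first case and \emph{dashed} in the second.

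Equivalently, $e$ is solid when $V\cap E(\Gamma^e)$ spans $E(\Gamma^e)$ in $M(H)$. So this notion is preserved by isomorphisms of hypergraphs. In each pair of virtual edges exactly one is solid, because the path of $\Theta$ from $a$ to $b$ lies on exactly one side.

\begin{lemma}\label{lem_normal}
The solid edges of a part $\Gamma_t$ form a spanning tree $\Theta_t$. If $r$ is a point of $\Gamma_t$ of minimum depth in $\Theta$, then $\Theta_t$, rooted at $r$, is normal in $\Gamma_t$.
\end{lemma}
\begin{proof}
For each virtual edge $e=ab$ of $\Gamma_t$ we select an edge $e^*$ of $\Gamma^e$. If $e$ is solid, $e^*$ is an edge of the solid path from $a$ to $b$. If $e$ is dashed, $e^*$ is a dashed edge between the two solid components. Delete the other dashed edges of $\Gamma^e$ and contract its other solid edges. This reduces $\Gamma^e$ to a single edge $ab$ of the same kind as $e$. Doing so for every $e$ turns $\Gamma$ into $\Gamma_t$. Deleting non-tree edges and contracting tree edges keeps a spanning tree normal, with the image of $\infty$ as its root.

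It remains to make this image equal to $r$. This is clear if $\infty$ is a point of $\Gamma_t$. Otherwise $\infty$ lies in a unique $\Gamma^e$, with $e=ab$. The path of $\Theta$ from $\infty$ to $r$ contains no other point of $\Gamma_t$. So it stays in $\Gamma^e$, and we may assume that it ends in $a$ and avoids $b$. If $e$ is dashed, this path is contracted. If $e$ is solid, we take $e^*$ incident with $b$, and the path is again contracted.
\end{proof}

The next lemma is an elementary property of depth-first search trees; see~\cite{KO} for a study of their possible roots.

\begin{lemma}\label{lem_unique}
A spanning tree of a $2$-connected graph that is normal for two distinct roots is a path.
\end{lemma}
\begin{proof}
Let $\Pi$ be the tree path between the roots $r$ and $r'$. Suppose that the tree minus $\Pi$ has a component $W$, attached at $w\in\Pi$. A point outside $W\cup\{w\}$ is not a descendant of a point of $W$ for either root, and it is an ancestor of a point of $W$ for at most one of them. So it has no neighbour in $W$. Then $w$ separates $W$ from $\{r,r'\}\setminus\{w\}$, a contradiction.
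\end{proof}

\subsection{Encoding the parts}

We encode each part $\Gamma_t$ by an unordered labelled rooted tree $Y_t$. Its leaves are the edges of $\Gamma_t$, each labelled as solid or dashed. In a rigid part, the \emph{length} of an edge is the distance between its ends in $\Theta_t$, and we add it to the label of the leaf. The label of the root records which of the following cases applies.

\begin{enumerate}
\item \emph{A cycle.} The tree $Y_t$ is a root with all the edges as children.
\item \emph{A bond.} The tree $Y_t$ is again a root with all the edges as children.
\item \emph{A rigid part in which $\Theta_t$ is not a path.} Root $\Theta_t$ at the only point for which it is normal (Lemmas~\ref{lem_normal} and~\ref{lem_unique}). Attach each edge of $\Gamma_t$ as a new leaf to its lower end.
\item \emph{A rigid part in which $\Theta_t$ is a path.} Root this path at its midpoint. If it has an odd number of edges, the midpoint is a new node subdividing the middle edge, and its label records this. Attach each edge of $\Gamma_t$ as a new leaf to the end that is farther from the midpoint, or to the root if both ends are equally far.
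\end{enumerate}

\begin{lemma}\label{lem_local}
A bijection between the edges of two parts $\Gamma_t$ and $\Gamma'_{t'}$ extends to an isomorphism from $Y_t$ to $Y'_{t'}$ if and only if it is an isomorphism of cycle matroids that preserves solid and dashed edges.
\end{lemma}
\begin{proof}
The cycle matroid determines whether a part is a cycle, a bond or rigid. Every bijection between two cycles, or between two bonds, is a matroid isomorphism. This settles cases 1 and 2.

For rigid parts, a matroid isomorphism preserving solid and dashed edges is induced by a graph isomorphism, by (D3). The latter maps $\Theta_t$ to $\Theta'_{t'}$. So it preserves lengths, and it preserves the unique root in case 3 and the midpoint in case 4. Hence it gives an isomorphism from $Y_t$ to $Y'_{t'}$.

Conversely, $Y_t$ determines the graph $\Gamma_t$. Removing the leaves, and suppressing the subdividing node if there is one, gives $\Theta_t$. Consider a leaf of length $\ell$ attached to a point $u$ other than the root. It is the edge from $u$ to the point at distance $\ell$ from $u$ in $\Theta_t$, in the direction of the root. In case 4 this point may lie beyond the midpoint. A leaf attached to the root occurs only in case 4, and it joins the two points at distance $\ell/2$ from the midpoint. So an isomorphism of the trees induces an isomorphism of the parts with the same action on edges.
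\end{proof}

Root $D$ at its centre. If the centre is an edge, take the end whose part contains the solid member of the corresponding pair. For each node $t$ with parent $s$, let $e_t$ in $\Gamma_t$ and $e_s$ in $\Gamma_s$ be the paired virtual edges. Add the label \emph{up} to $e_t$ and the label \emph{down} to $e_s$, and make the root of $Y_t$ the only child of $e_s$. We call the resulting tree $Y(H)$. Its leaves are the elements of $V\sqcup\E$ and the nodes labelled up. If $H$ is disconnected, $Y(H)$ is obtained by placing the trees of its components under a new root with a label of its own.

\begin{theorem}\label{th_tree}
Let $Y(H)$ and $Y(H')$ be built from arbitrary layouts of $H$ and $H'$. Restriction to $V\sqcup\E$ is a bijection from the isomorphisms $Y(H)\to Y(H')$ to the isomorphisms $H\to H'$. The tree $Y(H)$ has $O(|V|+|\E|)$ nodes. It can be computed in time $O(|V|+|\E|)$ from layouts of the components of $H$ and the top and bottom of every hyperedge.
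\end{theorem}
\begin{proof}
We may assume that $H$ and $H'$ are connected. By Observation~\ref{obs_matroid} and (D2), an isomorphism $H\to H'$ extends to an isomorphism of the decompositions. This extension preserves solid and dashed edges, and hence the root of $D$. By Lemma~\ref{lem_local} it extends to every $Y_t$, and so to $Y(H)$.

Conversely, the labels force an isomorphism $Y(H)\to Y(H')$ to map each $Y_t$ onto some $Y'_{t'}$ and to preserve the pairs of virtual edges. By Lemma~\ref{lem_local}, (D2) and Observation~\ref{obs_matroid}, it restricts to an isomorphism $H\to H'$.

For injectivity, consider an automorphism of $Y(H)$ that fixes $V\sqcup\E$ pointwise. Every leaf of $D$ has a real edge, so the root of each $Y_t$ has a fixed descendant and is itself fixed. As $Y_t$ has at most one leaf labelled up, that leaf is fixed too. So all leaves are fixed, and the automorphism is the identity.

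The bounds follow from (D1). A part with $p$ points has $p-1$ solid edges, so the solid virtual edges are found by counting, from the leaves of $D$ inwards. The root in case 3 is given by Lemma~\ref{lem_normal}. Lengths are differences of depths in case 3, and differences of positions in case 4.
\end{proof}

Klav\'ik and Zeman~\cite{KZ} proved that interval graphs have the same automorphism groups as trees. Theorem~\ref{th_tree} extends this.

\begin{corollary}\label{cor_aut}
Proper chordal graphs, rooted directed path graphs and trees have the same abstract automorphism groups.
\end{corollary}
\begin{proof}
Trees belong to both classes. By Lemma~\ref{lem_classes} and Theorem~\ref{th_tree}, the group of a graph in either class is that of a labelled rooted tree. It is therefore built from the trivial group by direct products and wreath products with symmetric groups. By Jordan's theorem (see~\cite{KZ}), these are the automorphism groups of trees.
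\end{proof}

\section{Algorithmic aspects}

\subsection{Recognition}

\begin{theorem}\label{th_rec}
The set of all roots of a hypergraph $H$ can be computed in time $O(\|H\|)$, and so can a layout with any prescribed root from this set. In particular, in time $O(n+m)$ one can decide whether a graph is proper chordal and list all the vertices that are roots of indifference tree-layouts.
\end{theorem}
\begin{proof}
We may assume that $H$ is connected. Compute a join tree and the linked forest. If either step fails, there is no layout, by Lemmas~\ref{lem_join} and~\ref{lem_glue}. We then apply Lemma~\ref{lem_roots} in three steps.

\emph{The sets $\Lambda(q)$.} Among the nodes linked across $KL$, the arc $(K,L)$ can constrain only $\lca(K\cap L)$. The states that it allows there are found in time $O(|K\cap L|)$. For a \Qn-class $c$, a state $\varepsilon$ of $c$ and a node $K$ of $J_c$, we count the arcs of $J_c$ that point to $K$ and do not allow $\varepsilon$. We compute this count directly for one $K$. Moving from $K$ to a neighbour $L$ only replaces the arc $(L,K)$ by $(K,L)$. So one traversal of $J_c$ gives all the counts, and hence $\Lambda(q)$ for every $q\in c$.

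\emph{The blocked arcs.} For each $K$, let $z_K$ be the number of \Qn-nodes $q$ of $P_K$ with $\Lambda(q)=\emptyset$. Call a node $s$ of $P_K$ \emph{obstructed} if it has a proper ancestor $q$ that is a \Qn-node and such that no state in $\Lambda(q)$ puts first the child containing $s$. One top-down traversal of $P_K$ finds $z_K$ and the obstructed nodes.

Now let $S=K\cap L$. The nodes constrained by $(K,L)$ and not linked across $KL$ are the proper ancestors of $\lca(S)$. Therefore $(K,L)$ is blocked if and only if $\lca(S)$ is obstructed or $P_K|S$ contains fewer than $z_K$ \Qn-nodes with empty $\Lambda$. This is tested in time $O(|S|)$.

\emph{The roots.} Count the blocked arcs that point to each node of $J$, by a single traversal as in the first step. The roots are the vertices $x$ for which the count at $\{x\}$ is zero.

By~\eqref{eq_size}, the three steps take linear time. Given a root $x$, at most one arc pointing to $x$ starts at each hyperedge. So one scan of each $P_K$ collects all the constraints that define the sets $\Sigma_x(c)$. Choose a state in each of these sets and build the layout as in Lemma~\ref{lem_glue}. For a graph $G$, test chordality and take $H=\K(G)$.
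\end{proof}

\subsection{Isomorphism}

A \emph{canonical labelling} numbers the vertices of each graph of a class from $1$ to $n$, in such a way that isomorphic graphs become identical.

\begin{theorem}\label{th_iso}
Proper chordal graphs and rooted directed path graphs can be canonically labelled, and hence tested for isomorphism, in time $O(n+m)$.
\end{theorem}
\begin{proof}
Let $H$ be $\K(G)$ for the first class and $\K^*(G)$ for the second. Compute a layout by Theorem~\ref{th_rec}, and then $Y(H)$ by Theorem~\ref{th_tree}. The labels can be coded by integers that are linear in the size of this tree. The tree isomorphism algorithm of~\cite[Section 3.2]{AHU} therefore sorts, in linear time, the children of all nodes so that isomorphic labelled trees become identical ordered trees.

In both cases the vertices of $G$ are leaves of $Y(H)$, and they are recognizable by their labels. Number them from left to right. If $G$ and $G'$ are isomorphic, the order-preserving map between their sorted trees is an isomorphism. By Theorem~\ref{th_tree} it restricts to an isomorphism from $G$ to $G'$, which preserves the numbers. Finally, two numbered graphs are compared by bucket sorting their edges.
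\end{proof}

\subsection{Logarithmic space}

The passes of Lemma~\ref{lem_reduce} are sequential, so we need another way to find a layout. We use freely that logspace computable functions are closed under composition, and that undirected connectivity is in $\mathsf L$~\cite{Reingold}. We also use the following result of~\cite{KKLV}: given a family of subsets of $X$, an order of $X$ in which all of them are intervals can be found in logarithmic space, if one exists.

\begin{lemma}\label{lem_orient}
Let $\mathcal F$ be a family of subsets of $X$. Suppose that we are given pairs $(A,B)$ of disjoint non-empty sets with $A,B,A\cup B\in\mathcal F$. If some order of $X$ makes every member of $\mathcal F$ an interval and puts $A$ before $B$ for every given pair, then such an order can be computed in logarithmic space.
\end{lemma}
\begin{proof}
Compute an order $\pi$ in which the members of $\mathcal F$ are intervals. Let $P$ be the \PQ-tree of all such orders; it is used only in the analysis. By Observation~\ref{obs_Q}, each pair $(A,B)$ prescribes the state of the \Qn-node $q=\lca(A\cup B)$. These prescriptions are consistent, since a solution exists.

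Say that two sets \emph{overlap} if they intersect and neither contains the other. We claim that $q$ is the smallest interval of $\pi$ that contains $A\cup B$ and overlaps no member of $\mathcal F$. By (P1), $q$ is such an interval. If $Z$ is any such interval, reversing $Z$ in $\pi$ gives an order in $\Ord(P)$ in which $A$ and $B$ are exchanged. The state of $q$ has then changed, and so has the relative order of any two leaves in different children of $q$. Hence $q\subseteq Z$, which proves the claim.

We can thus find the prescribed nodes, as sets, by trying all intervals of $\pi$. Call a prescribed node \emph{wrong} if $\pi$ violates its prescription. For distinct $u,v\in X$, reverse their relative order in $\pi$ exactly when the smallest prescribed node containing both exists and is wrong. This rule depends only on $\lca(u,v)$, so it amounts to reversing the children of some nodes of $P$. The result lies in $\Ord(P)$ and meets all the prescriptions.
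\end{proof}

In the next proof, condition (c) plays the role of the nested sets of~\cite{PP}.

\begin{lemma}\label{lem_loglayout}
In logarithmic space one can compute a layout of a hypergraph or decide that there is none.
\end{lemma}
\begin{proof}
We may assume that $H$ is connected, and we add the singletons. We try every vertex $x$ as the root and verify the output. So it suffices to succeed when a layout rooted at $x$ exists.

When $H$ has a join tree, every maximum weight spanning tree on $\E$, for the weights $|K\cap L|$, is a join tree~\cite{BG}. Such a tree $J$ is computable in logarithmic space: sort the pairs by decreasing weight, and keep a pair when its ends are not connected by earlier pairs. Root $J$ at $\{x\}$. The proof of Lemma~\ref{lem_glue} does not require the singletons to be leaves, so that lemma applies to $J$.

Let $S_K$ be the intersection of $K$ with its parent, with $S_{\{x\}}=\emptyset$, and let $N_K=K\setminus S_K$. Each vertex lies in $N_K$ for exactly one $K$, its \emph{home}. The homes of the vertices of a hyperedge $L$ lie on the path from $\{x\}$ to $L$.

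Given an order of each $N_K$, order every hyperedge by increasing depth of homes, and break ties by the given orders. The resulting orders $\sigma_L$ agree on common vertices, and $S_L$ is a prefix of $\sigma_L$. By Lemma~\ref{lem_glue}, they come from a layout rooted at $x$ if and only if every $L\cap L'$ is an interval of $\sigma_L$. We then call the choice of orders \emph{good}. In that layout, the parent of a vertex $v\neq x$ is its predecessor in the order of its home. By the construction in Lemma~\ref{lem_glue}, every layout rooted at $x$ arises from a good choice.

Fix $K$ and let $X=N_K$. If $L$ meets $X$, then $\sigma_L$ lists $L\cap S_K$, then $L\cap X$, then $L\setminus K$. Consider the following conditions on the order of $X$, for all hyperedges $L,L'$ meeting $X$:
\begin{itemize}
\item[(a)] $L\cap X$ is an interval;
\item[(b)] if $L$ meets $S_K$, then $L\cap X$ is a prefix;
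\item[(c)] if $L\cap L'\not\subseteq K$, then $L\cap X$ and $L'\cap X$ have the same last element.
\end{itemize}
A good choice satisfies (a) and (b), because $L\cap K$ is an interval of $\sigma_K$. It also satisfies (c): for $w\in(L\cap L')\setminus K$, both last elements are the lowest vertex of $X$ above $w$ in the layout.

We claim that a good choice stays good when its order of $X$ is replaced by any order satisfying (a)--(c). Let $I=L\cap L'$. If $L$ misses $X$, then $\sigma_L$ does not change. If $L$ meets $X$ but $I$ does not, then the interval $I$ lies in one of the two unchanged portions of $\sigma_L$. Otherwise $I$ consists of a final segment of $L\cap S_K$, the non-empty set $I\cap X$, and an initial segment of $L\setminus K$. In the new order, $I\cap X$ is an interval by (a). If $I$ meets $S_K$, then $I\cap X$ is an initial segment of $L\cap X$ by (b). If $I$ meets $L\setminus K$, then $I\cap X$ is a final segment of $L\cap X$ by (c). So $I$ is still an interval, as claimed.

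Conditions (a)--(c) do not involve the orders of the other sets. Starting from a good choice and replacing its orders one at a time, we see that \emph{every} choice satisfying (a)--(c) for all $K$ is good. So the sets $N_K$ can be ordered independently.

Each of them is handled by Lemma~\ref{lem_orient}. Condition (a) puts $L\cap X$ in $\mathcal F$. Condition (b) gives the pair $(L\cap X,\,X\setminus L)$. In (c) the two sets are nested, since a solution exists. If $L'\cap X\subseteq L\cap X$, the condition gives the pair $((L\setminus L')\cap X,\,L'\cap X)$. Pairs with an empty member are dropped. For each remaining pair we add its members and their union to $\mathcal F$.
\end{proof}

\begin{theorem}\label{th_log}
Proper chordal graphs and rooted directed path graphs can be recognized and canonically labelled in logarithmic space. For both classes, recognition and isomorphism are $\mathsf L$-complete.
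\end{theorem}
\begin{proof}
\emph{Maximal cliques.} As for interval graphs~\cite{KKLV}, we list them as intersections of closed neighbourhoods. In both classes, each maximal clique $Q$ has vertices $u,v$, possibly equal, that lie together in no other maximal clique. For a proper chordal graph, take the top and the bottom of $Q$ in a layout of $\K(G)$. For a rooted directed path graph, consider a layout of $\K^*(G)$ and take $u\in Q$ outside the parent of $Q$, if there is one. The path of $u$ starts at $Q$ and enters at most one child $Q'$. Take $v\in Q\setminus Q'$, or $v=u$ if it enters none. In either case $Q=N[u]\cap N[v]$.

Given any graph, list without repetition the sets $N[u]\cap N[v]$ that are cliques, for $u,v$ equal or adjacent. Reject unless they cover all vertices and edges. Then apply Lemma~\ref{lem_loglayout} to this hypergraph, or to its dual. Graphs of the class are accepted, by Lemma~\ref{lem_classes}. Conversely, the listed cliques cover the edges, so a layout is an indifference tree-layout in the first case and an intersection model by vertical paths in the second.

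\emph{The Tutte decomposition.} For planar graphs this step appears in~\cite{DLNTW}. Here is a direct argument for our multigraphs. A \emph{split} of $\Gamma$ is a partition of its edges into two sides, of at least two edges each, that share exactly two points $a,b$. An \emph{$ab$-bridge} is an edge $ab$, or the set of edges incident with a component of $\Gamma-\{a,b\}$. Every split comes from an edge of $D$, or from dividing a cycle part into two paths or a bond into two sets, with at least two edges on each side~\cite{Tutte,CE}.

Consider a split that comes from an edge of $D$. The side of a cycle is a single bridge and has a cut point. The side of a bond is not a single bridge and has no cut point. The side of a rigid part is a single bridge and has no cut point. Hence some side is a single bridge, and some side has no cut point. In every other split, either both sides have a cut point or neither is a single bridge. So the splits coming from $D$ are found by enumerating the bridges of all pairs of points and testing connectivity. Their sides avoiding a fixed edge form a laminar family. Its inclusion tree, with $E(\Gamma)$ added as the root, is $D$, and the parts are read from it.

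\emph{Labelling.} The rest of the construction of $Y(H)$ needs only connectivity tests and distances in trees. Lindell's algorithm~\cite{Lindell}, in its version for labelled trees (see~\cite{KKLV}), orders $Y(H)$ canonically in logarithmic space. We conclude as in Theorem~\ref{th_iso}.

\emph{Hardness.} Both classes contain all forests and only chordal graphs. Tree isomorphism is $\mathsf L$-hard~\cite{JKMT}, and so is deciding whether a graph is a forest~\cite{CM}. A graph is a forest if and only if subdividing each of its edges once gives a member of the class.
\end{proof}

\section{Conclusion}

Recognition and isomorphism of proper chordal graphs have the same time and space bounds as for trees, and the same is true of rooted directed path graphs. The linear time bounds are optimal, and the space bounds are matched by $\mathsf L$-hardness. The two kinds of bounds come from different algorithms, and we do not know whether a single algorithm achieves both.

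We have not addressed the questions of~\cite{PP} on Hamiltonian cycles and on forbidden induced subgraphs. For the latter, Section~\ref{sec_rep} shows that a connected chordal graph fails to be proper chordal for one of two reasons: its cliques have no coherent family, or every vertex has a blocked arc pointing to it. It would be interesting to turn each of these into an explicit list of induced subgraphs.

\end{document}
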